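# Closed-Form Impedance of Long Driven Superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex impedance of a semiconductor superlattice with traveling field domains is derived analytically, at finite ac amplitude, from the rate equations for the individual wells. For long, weakly doped samples with steep rising velocity branches and a bistable emitter, we prove that the emission times of the domains follow a sine circle map for all times, with an error that vanishes in this limit. The impedance is determined by one Fourier moment of the map, and it is elementary in every harmonic locking interval. The anomalous phase shift from −π to 0 known from simulations emerges for narrow domains and weak driving. We obtain its corrections, a sharp amplitude bound for the monotonic rise of the phase, and windows of gain below the harmonics.

---

Negative differential conductivity makes the uniform field in a semiconductor superlattice (SL) unstable [1]. At moderate doping, high-field domains are emitted at one contact and travel to the other, so that the current oscillates [2,3].

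The behavior of such an oscillator in a circuit is governed by its impedance $Z$ under an additional ac voltage. Frequency locking has been simulated for Gunn diodes [4] and SLs [5]. Jappsen et al. [6] computed $Z$ numerically for one SL. They found minima of $|Z|$ in the locking intervals, a phase rising from $-\pi$ to $0$ across them, and a capacitive response at high frequency. A later study added an external resonator [7]. Adler's theory [8] predicts a phase sweep of $\pi$ under weak driving, but it does not locate the sweep or describe finite amplitudes. Front models [9,10] rest on formal asymptotics or phenomenological injection rules. Here we prove locking and obtain $Z$ in closed form for a class of SLs, starting from the equations for the wells. To our knowledge neither has been done before.

We use the sequential tunneling equations with Ohmic contacts [2] and neglect backward tunneling, which gives the discrete drift model [11]. The SL has $N$ wells, period $d$, sheet doping $N_D$ and cross section $A$. Fields are measured in units of the domain field $F_*$, and velocities in a unit $V$ fixed below. The units of current density and time are $eN_DV/d$ and $d/\kappa V$, where $\kappa=eN_D/\epsilon_r\epsilon_0F_*$. For $j=0,\dots,N$,

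$$
\dot F_j=J(t)-J_j,\qquad J_0=\sigma F_0,\quad J_j=n_jv(F_j)\ \ (0<j<N),\quad J_N=\sigma n_NF_N, \tag{1}
$$

with densities $n_j=1+(F_j-F_{j-1})/\kappa$. The bias fixes the mean field:

$$
\frac1{N+1}\sum_jF_j=w(s)=\lambda+\mu\sin\omega s,\qquad s=\frac{t}{\kappa(N+1)} . \tag{2}
$$

Thus $\mu/\lambda=U_{\rm ac}/U_{\rm dc}$. As in Ref. [6], the current $I=J-\dot w$ is the mean of the $J_j$. The admittance and the phase are

$$
Y=\frac1Z=\frac{2i}{\mu}\lim_{S\to\infty}\frac1S\int_0^SI\,e^{-i\omega s}\,ds,\qquad \phi=\arg Z . \tag{3}
$$

If the limit does not exist, our statements refer to every limit point.

The samples are specified as follows. Let $v_0$ be any positive nonincreasing function on $[0,1]$ that is continuous except for one step, of any height, from $v_1$ down to $v_2$ at $F_c\in(0,1)$. We fix $V$ by $\int_0^1dF/v_0=1$. The smooth velocity $v$ rises from zero on $[0,\delta]$, has $v'<0$ on $(\delta,1)$, and rises again for $F>1$. As $\delta\to0$, $v-v_0$ tends to zero uniformly on $[\delta,1]$ outside the window $|F-F_c|<\delta$. The contact line passes through the step, $v_2<J_c=\sigma F_c<v_1$, which will make the emitter bistable. The drive satisfies

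$$
0<\mu<\lambda,\qquad \lambda+\mu<\tfrac12,\qquad K=\mu\omega<\min\{1-v_0(1),\,J_c-2\}. \tag{4}
$$

Let $\mathcal J$ be a closed interval whose lower end lies between $v_0(1)$ and $1-K$ and whose upper end lies slightly above $J_c$. For $J\in\mathcal J$, the equation $v(F)=J$ has three simple roots $F_l<F_m<F_h$. We assume steep outer branches: $F_l$, $F_h-1$ and their derivatives with respect to $J$ are $O(\delta)$. One example is $v_0=4$ below $F_c=4/5$ and $v_0=1/4$ above it, with $J_c=7/2$ and $K<3/4$.

We start from a single domain at the current $J=1+K$. The field is $F_h$ on a block of sites and $F_l$ elsewhere, with $F_0=J/\sigma$. It interpolates monotonically over a bounded number of sites at the emitter and at the ends of the block. The rear end lies at a fraction $x_0\in(0,1-\lambda)$ of the sample length, and we put $s_0=-x_0$.

**Theorem 1.** *Let $\varepsilon>0$. Choose $\kappa$ small enough, then $\delta$ small enough, and then $N$ large enough. The SL emits domains at times $s_1<s_2<\dots$, and for all $k\ge1$*

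$$
|s_k+w(s_k)-s_{k-1}-1|\le\varepsilon, \tag{5}
$$

$$
\int_{s_k}^{s_{k+1}}\Big|I-w'-\sum_i\mathbf 1_{[s_i,\,s_i+1]}\Big|\,ds\le\varepsilon . \tag{6}
$$

In words, the SL acts as a capacitor in parallel with a source that supplies unit current for each accumulation front in the sample. A new domain is emitted when the leading edge of the old one reaches the collector. The cycle is the dipole–tripole scenario seen in dc simulations [12].

The proof takes four lemmas. "Bounded" means independent of $N$, and $o(1)$ refers to $N\to\infty$. We write $O(\varepsilon)$ for errors that vanish as $\delta\to0$ and then $\kappa\to0$. We follow the solution as long as $J\in\mathcal J$, which will turn out to be forever.

For given $J(t)$, the rate $\dot F_j$ increases with $F_{j-1}$, so a comparison principle holds [13]. Let $f_l$ and $f_h$ solve $\dot f=J(t)-v(f)$, starting from the two initial plateau values. Then $f_l\le F_j\le f_h$ for $j<N$, and $F_N$ is bounded. No site acts on its upstream neighbors except through $J$. We may therefore continue the bulk equations beyond $j=N-1$ by fictitious sites, whose values can be reset at will. Fronts then simply pass through the collector.

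At constant current, a front $F_j=\Phi(\kappa j-ct)$ obeys

$$
-c\Phi'=J-n\,v(\Phi),\qquad n=1+\bar\Phi',\qquad \bar\Phi(\xi)=\frac1\kappa\int_{\xi-\kappa}^{\xi}\Phi . \tag{7}
$$

We use Mallet-Paret's theorem [14]. It applies to $-c\Phi'(\xi)=f(\Phi(\xi),\Phi(\xi-\kappa))$ when $f$ is smooth, $\partial_2f>0$, and $f(F,F)$ has three simple zeros, the outer ones stable. It gives a monotone front joining the outer zeros, with a unique speed. Where $c\ne0$, $\Phi'$ does not vanish, and $c$ and the centered profile depend continuously on parameters. Let $c_a$ and $c_d$ be the speeds of the increasing (accumulation) and decreasing (depletion) fronts. Their limits are known from formal continuum theory [2,15].

**Lemma 1.** *Uniformly on $\mathcal J$, $c_d=J+O(\varepsilon)$ and $c_a=1+O(\varepsilon)$.*

*Proof.* Let $\xi_m$ be the point where $\Phi$ passes $F_m$. Note that $F_m$ stays away from $0$ and $1$.

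For the depletion front we first show that $n\ge0$. This is clear from (7) if $c=0$. Otherwise $c\kappa n'(\xi)=(nv)(\xi)-(nv)(\xi-\kappa)$. Integration over the bounded open set $B=\{n<0\}$ gives $\int_Bnv=\int_{B-\kappa}nv$. If $B$ is nonempty, the right side is strictly larger, because $B-\kappa$ misses part of $B$. So $B$ is empty.

Now write (7) as $-c\Phi'=-J\bar\Phi'+(J-v)n$. The last term is nonnegative for $\xi<\xi_m$ and nonpositive for $\xi>\xi_m$. Also $n\ge0$ gives $\bar\Phi(\xi_m)\le F_m+\kappa$. Integrating over the two half lines yields

$$
J\Big(1-\frac{\kappa}{F_h-F_m}\Big)\le c_d\le J\Big(1+\frac{\kappa}{F_m-F_l}\Big).
$$

For the accumulation front put $G(F)=\int_{F_l}^FdF/v$ and $E=cG(\Phi)-\bar\Phi+F_l$. By (7), $E'=1-J/v(\Phi)$. So $E$ is maximal at $\xi_m$, and its slope is bounded uniformly in $\kappa$ and $\delta$. Since $1/v_0$ is nondecreasing, $G(F)\le F+O(\varepsilon)$ and $G(F_h)=1+O(\varepsilon)$. Hence $E(-\infty)=0$ and $E(\infty)=c-1+(1+|c|)O(\varepsilon)$. With $c_+=\max(c,0)$,

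$$
E\le(c_+-1)\Phi+(\Phi-\bar\Phi)+(1+c_+)O(\varepsilon).
$$

Fix $\eta\in(0,1)$. If $c\le1-\eta$, the first term is at most $-\eta F_m$ for $\xi>\xi_m$, while $E(\xi_m)\ge0$. If $c\ge1+\eta$, it is at most $(c-1)F_m$ for $\xi<\xi_m$, while $E(\xi_m)\ge E(\infty)$. In either case $\Phi-\bar\Phi$ exceeds a fixed multiple of $\eta$ on an interval of length proportional to $\eta$. This is impossible for small $\kappa$, because $\Phi-\bar\Phi$ is nonnegative and has integral at most $\kappa$. ∎

**Lemma 2.** *There are $q_0>0$ and $\rho\in(0,1)$ with the following property. Let the bulk equations hold at constant $J\in\mathcal J$ on the sites $j\ge1$ of a half line, with all fields in $[F_l,F_h]$. Suppose the boundary site $j=0$ varies at a bounded rate and stays within $q_0/2$ of one of $F_l,F_h$. Suppose the initial data are within $q_0/2$ of the other value for $j\ge L$. Then, for the corresponding front and some $\xi_0$,*

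$$
|F_j(t)-\Phi(\kappa j-ct+\xi_0)|\le q_0\rho^j+h(t),\qquad h(t)\to0 . \tag{8}
$$

*The function $h$ and a bound on $\xi_0$ can be chosen independently of $J$ and of the data, for given $L$.*

*Proof.* We adapt the barriers of Fife and McLeod [16] and the squeezing argument of Chen [17]. Let $\Phi$ be increasing; otherwise reverse the signs of the shifts. Take $q_0$ so small that $v'\ge\gamma>0$ within $3q_0$ of $F_l(\mathcal J)$ and $F_h(\mathcal J)$. For $0\le q\le q_0$ put

$$
W_j^\pm=\Phi\big(\kappa j-ct+\xi\pm S(t)\big)\pm u_j,\qquad u_j=qe^{-\gamma t/2}+q_0\rho^j ,\qquad S(0)=0.
$$

Inserting $W^+$ in (1) leaves the residual

$$
\dot S\,\Phi'+\dot u_j+n\,[v(\Phi+u_j)-v(\Phi)]+v(\Phi+u_j)(u_j-u_{j-1})/\kappa .
$$

In the tails $n\ge1/2$, so the third term is at least $\gamma u_j/2$. It dominates the second and fourth terms if $\rho$ is close to $1$. In the core $\Phi'$ is bounded below. There the residual is nonnegative for

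$$
\dot S=C\big(qe^{-\gamma t/2}+q_0\rho^{X}\big),\qquad X=\max\{0,(ct/2-\xi)/\kappa\},
$$

provided $C$ is large and $q_0$ is so small that $\dot S\le c/2$. The same calculation applies to $W^-$. Thus $W^\pm$ are super- and subsolutions with bounded $S$, and suitable choices of $\xi$ trap the solution. Restarted at a late time, they convert an additive error $q$ into a shift of at most $C'q$, plus a term that vanishes as the restart time grows.

Let $\xi^+$ be the smallest shift for which the upper bound in (8) holds with some $h\to0$. Let $\xi^-$ be the largest such shift for the lower bound, and suppose $\xi^-<\xi^+$. Following the front along times tending to infinity gives a solution on the whole lattice, defined for all times and lying between the two translates. If it touches a translate, it coincides with that translate at all earlier times and upstream sites, by the strong maximum principle. So it cannot touch both. Say it lies strictly below the upper one.

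For small $\eta$, at late times of this sequence, the original solution then lies below the translate $\xi^+-\eta$ on any prescribed finite core. Outside the core this shift costs an additive error of at most $\eta\sup\Phi'$, which is below $\eta/2C'$ if the core is large. The barriers now lower $\xi^+$, a contradiction. Hence $\xi^+=\xi^-$.

Finally, closeness to a translate at one time persists by the barriers, and over finite times the solution depends continuously on $J$ and the data. Compactness makes the convergence uniform. ∎

Call a site *low* or *high* if it is within $q=q_0/4$ of $f_l$ or $f_h$. Call a state *sharp* if it consists of alternating low and high stretches, apart from a bounded number of sites at the emitter and around at most three fronts. Let $y$ be the fraction of high sites.

**Lemma 3.** *As long as the state has remained sharp, $f_{l,h}=F_{l,h}(J)+o(1)$ and*

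$$
w=(1-y)F_l(J)+yF_h(J)+o(1), \tag{9}
$$

*uniformly in time. In particular, $J$ is constant up to $o(1)$ on bounded intervals of $t$.*

*Proof.* Within a stretch, $g_j=F_j-f$ obeys

$$
\dot g_j=-a_jg_j-b_j(g_j-g_{j-1}),
$$

with $a_j\ge\gamma$ and bounded $b_j=v(F_j)/\kappa>0$. By the maximum principle, a stretch loses sites only at its upstream end. By Gronwall's inequality, it loses only a bounded number per unit time. If a site and its $i$ upstream neighbors have been in a stretch for a time $\tau$, comparison gives $|g_j|\le q(e^{-\gamma\tau}+\rho^i)$. The first term is absent for sites that start on a plateau. Taking $i,\tau\sim\sqrt N$ shows that $g_j=o(1)$ at all but $O(\sqrt N)$ sites. Hence

$$
J=(1-y)v(f_l)+yv(f_h)+o(1).
$$

The difference $D=v(f_h)-v(f_l)$ starts at zero and satisfies

$$
\dot D=-[(1-y)v'(f_h)+yv'(f_l)]D+o(1).
$$

So $D=o(1)$, and (9) follows from (2). The right side of (9) increases strictly with $J$, while $w$ and $y$ change by $O(1/N)$ in a bounded time. This gives the last claim. ∎

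Put $z_j=(F_j-F_c)/\kappa$. By Lemma 3, $z_0=(J-J_c)/\sigma\kappa+o(1)$. The emitter *turns on* when $F_1$, coming from below the window $|F-F_c|<\delta$, reaches its upper edge. It *turns off* when $F_1$, coming from above, reaches the lower edge. Define the positive numbers $\alpha=1-J_c/v_1$ and $\beta=J_c/v_2-1$.

**Lemma 4.** *The following holds in a sharp state, with some $\varepsilon'=O(\varepsilon)$.*

*(a) The field $F_1$ cannot enter the window from below while $z_0\le\alpha-\varepsilon'$. If $z_0\ge\alpha+\varepsilon'$, the emitter turns on in bounded time.*

*(b) The field $F_1$ cannot enter the window from above while $z_0\ge-\beta+\varepsilon'$. If $z_0\le-\beta-\varepsilon'$, the emitter turns off in bounded time.*

*(c) There is a bounded $j_0$ such that, after the emitter turns on at $z_0=\alpha+O(\varepsilon)$, any fixed number of sites from $j_0$ onward become high in bounded time. They stay high until the next switch, provided $J=J_c+O(\varepsilon)$. After it turns off at $z_0=-\beta+O(\varepsilon)$, they become low and stay low until the next switch, for any $J\in\mathcal J$.*

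*Proof.* If $|z_j-z_{j-1}|$ exceeds a fixed constant, $\dot F_j$ has the sign of $z_{j-1}-z_j$. Otherwise, within $O(\kappa)$ of $F_c$ and for $J=J_c+O(\varepsilon)$, Eq. (1) reads

$$
\dot F_j=O(\varepsilon)+\begin{cases}v_1(z_{j-1}-\alpha-z_j)&\text{below the window,}\\ v_2(z_{j-1}+\beta-z_j)&\text{above the window.}\end{cases}
$$

Inside the window $z_j=O(\varepsilon)$, and $\dot F_j$ lies between these two expressions. Setting $j=1$ gives (a) and (b).

After the emitter turns on, the second expression drives $z_1$ above $\alpha+\beta/2$. If $z_{j-1}\ge\alpha+\beta/2$, then $\dot F_j$ is positive and bounded away from zero for all $z_j\le\alpha+\beta/2$. By induction, any fixed number of sites cross the window in bounded time. A site $j\ge2$ cannot reenter it while $F_{j-1}\ge F_c-\delta$, since $J_j\le v_2+O(\varepsilon)<J$ at its upper edge.

On $[F_c+\delta,F_h-q/4]$ we have $v\le J-\eta$ for some $\eta>0$. So if $F_{j-1}$ stays above a level $a\le F_h-q/2$ in this range, $F_j$ is driven above $a+\eta'$ in bounded time, with $\eta'>0$ independent of $a$. Finitely many such steps reach $F_h-q/2$, which defines $j_0$.

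For turning off, reverse the inequalities and use the level $-\beta-\alpha/2$. The persistence and the descent to $F_l$ require only that $J$ stay below $v_1$ by a margin, which holds on $\mathcal J$. They also apply to the initial state. ∎

*Proof of Theorem 1.* We first show that sharpness persists while the fronts are far apart and switches occur at the thresholds of Lemma 4. During a bounded time $T$, each stretch loses a bounded number of sites. Lemma 3 therefore applies throughout, and $J$ is constant up to $o(1)$.

Apply Lemma 2 to each front, taking the boundary site in the stretch behind it. For a front created by a switch, take $j_0$ as the boundary site. If $T$ is large, each front ends with a width fixed by $\Phi$ and $q$ alone, so the argument can be repeated indefinitely. Each front also advances by $cT/\kappa+O(1)$ sites, for arbitrarily large fixed $T$.

Consequently, in any subsequential limit $N\to\infty$, the positions $x=j/(N+1)$ obey $dx/ds=c_a(J)$ or $c_d(J)$. With $N_a$ accumulation fronts and $N_d$ depletion fronts inside the sample, $y'=N_dc_d-N_ac_a$. Differentiating (9) and using Lemma 1 gives

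$$
R\,J'=w'+N_a-N_dJ+O(\varepsilon),\qquad R=(1-y)F_l'+yF_h' . \tag{10}
$$

Here $R=O(\delta)$, and $R$ is bounded away from zero at fixed $\delta$. For $N_d=1$ the current therefore relaxes to $N_a+w'+O(\varepsilon)$ on the time scale $\delta$. Let $s_k$ be the $k$th time at which the emitter turns off. A cycle has four stages.

1. One domain travels, with $N_a=N_d=1$ and $J\approx1+w'$. By (4), $J$ stays inside $\mathcal J$ and below $J_c$, so the emitter stays off. The rear end is at $s-s_{k-1}+O(\varepsilon)$ and the width is $w+O(\varepsilon)>0$. The leading edge reaches the collector when their sum is $1$.

2. Now $N_d=0$, and $RJ'\ge1-K-O(\varepsilon)>0$. The current rises monotonically. After a time $O(\delta)$ the emitter turns on, at $z_0=\alpha+O(\varepsilon)$, and a depletion front enters.

3. Again $N_a=N_d=1$, but now $J\approx J_c>1+K$, so the current falls monotonically. After a positive time $O(\delta)$ the emitter turns off, at $z_0=-\beta+O(\varepsilon)$. An accumulation front enters at a positive distance behind the depletion front. This is the time $s_k$, and (5) follows.

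4. Now $N_a=2$ and $N_d=1$. The current relaxes to $2+w'<J_c$, so the emitter stays off. Since $c_d>c_a$, the new domain widens. The old accumulation front leaves at $s_{k-1}+1+O(\varepsilon)=s_k+w(s_k)+O(\varepsilon)$. Until then, the gap between the two domains is $1-w(s)-(s-s_k)+O(\varepsilon)$, which is at least $1-2(\lambda+\mu)-O(\varepsilon)>0$. The system returns to stage 1.

These stages give (6), since $I=J+o(1)$. Throughout, the fronts stay apart and $J$ stays in the interior of $\mathcal J$. The errors do not accumulate, because each front lives for a time close to $1$. If some cycle violated these statements for arbitrarily large $N$, a limit of the first such cycles would contradict the description above. ∎

We now turn to the impedance. As $\varepsilon\to0$, the emission phases $\theta_k=\omega s_k$ obey

$$
\theta_{k+1}+K\sin\theta_{k+1}=\theta_k+\Omega,\qquad \Omega=\omega(1-\lambda). \tag{11}
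$$

This is the inverse of Arnold's circle map [18], and it is a diffeomorphism because $K<1$. Such maps describe relaxation oscillators with a modulated threshold [19], an analogy also noted for Gunn diodes [20].

**Theorem 2.** *In the limit of Theorem 1, every limit point of the admittance has the form*

$$
Y=i\omega+\frac{2r}{K}\,(1-e^{-i\omega})\,M_1,\qquad \frac1r=1-\lambda-\mu\langle\sin\theta\rangle . \tag{12}
$$

*Here $M_k=\langle e^{-ik\theta}\rangle$, and the average is over an invariant probability measure of (11). The number $r$ is both the domain frequency and the dc current. For irrational rotation number the measure is unique. If $\theta_0$ lies in the basin of an attracting cycle, the measure is uniform on that cycle. In that case the SL is locked to the exact frequency ratio of the cycle already for small positive $\varepsilon$.*

*Proof.* Insert (6) in (3). The term $w'$ gives $i\omega$. Each pulse contributes $e^{-i\theta_k}(1-e^{-i\omega})/i\omega$ to the integral and carries unit charge. Averaging (5) gives the pulse rate $r$.

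By (5), the $\theta_k$ obey (11) with errors at most $\omega\varepsilon$. Every limit of their empirical distributions as $\varepsilon\to0$ is therefore invariant. A circle homeomorphism with irrational rotation number has only one invariant measure. An attracting cycle has arbitrarily small trapping neighborhoods, and for small $\varepsilon$ the sequence enters one and never leaves. ∎

Equation (12) implies, for $e^{i\omega}\ne1$,

$$
\operatorname{Im}\frac{Y-i\omega}{1-e^{-i\omega}}=\frac{2\,[1-(1-\lambda)r]}{K\mu}.
$$

One component of the admittance is thus fixed by the dc current, whether the motion is locked or quasiperiodic.

Since $r<2$, we also have $|Y-i\omega|\le8/K$. At large $\omega$ and fixed $K$ the response is therefore capacitive. In physical units the capacitance is

$$
C=\frac{eN_DA}{F_*d},
$$

which is $\kappa(N+1)$ times the geometric value. It is the analog of the domain capacitance of a Gunn diode [21].

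For weak driving the moment $M_1$ can be evaluated. Invariance under (11) gives

$$
M_1=e^{i\Omega}\big[M_1-\tfrac K2(1-M_2)\big]+O(K^2),\qquad M_2=e^{2i\Omega}M_2+O(K).
$$

Hence, for $\Omega\notin2\pi\mathbb Z$,

$$
Y=i\omega+\frac{e^{-i\omega\lambda/2}}{1-\lambda}\,\frac{\sin(\omega/2)}{\sin(\Omega/2)}\,(1-M_2)+O(\mu), \tag{13}
$$

where $M_2=O(\mu)$ unless $\Omega\in\pi\mathbb Z$. Locking at half-integer ratios thus changes $Y$ by at most order $1$, and locking at higher denominators by at most order $\mu$.

For an integer $p\ge1$ and $\omega\lambda<\pi$, the two sines in (13) have opposite signs when $2\pi p<\omega<2\pi p/(1-\lambda)$. In this window, just below the $p$th harmonic of the free oscillation, $\operatorname{Re}Y<0$ and the SL amplifies a weak signal.

In the $p/1$ locking intervals no expansion in the amplitude is needed. A fixed point of (11) modulo $2\pi p$ satisfies $K\sin\theta=\Omega-2\pi p$. It exists exactly for

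$$
\frac{2\pi p}{1-\lambda+\mu}\le\omega\le\frac{2\pi p}{1-\lambda-\mu},
$$

and we assume (4) on this interval. The multiplier is $1/(1+K\cos\theta)$, so the root with $|\theta|<\pi/2$ attracts all orbits except the other root. Let $w_*=\lambda+\mu\sin\theta$ be the bias at emission. Then $\omega=2\pi p/(1-w_*)$ increases with $\theta$. Put

$$
\chi=\frac{\pi pw_*}{1-w_*},\qquad b=\frac{2\sin\chi}{\pi pK}.
$$

**Theorem 3.** *Inside the $p/1$ interval, the admittance and phase of the attracting locked state are*

$$
Y=i\omega\big[1+b\,e^{-i(\theta+\chi)}\big],\qquad \phi=-\frac\pi2+\arg\big[1+b\,e^{i(\theta+\chi)}\big]. \tag{14}
$$

*The phase increases strictly with $\omega$ if, throughout the interval, $\chi\le\pi/3$, $\pi pK\le2$ and $\mu\le(\lambda-\mu)(1-\lambda+\mu)$.*

*Proof.* Insert $M_1=e^{-i\theta}$, $r=\omega/2\pi p$ and $\omega=2\pi p+2\chi$ in (12). This gives (14).

Put $\psi=\theta+\chi$, and let primes denote $d/d\theta$. Then $\phi'$ has the sign of

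$$
Q=\psi'(b+\cos\psi)+(b'/b)\sin\psi,\qquad \psi'\ge1 .
$$

Since $b\propto\sin\chi/(\chi+\pi p)$ and $\chi\le\pi/3$,

$$
0\le\frac{b'}b=\chi'\Big(\cot\chi-\frac1{\chi+\pi p}\Big)\le\frac{\chi'}\chi=\frac{\mu\cos\theta}{w_*(1-w_*)}\le\cos\theta .
$$

For $\psi<0$ we have $\cos\psi\ge\cos\theta$, so $Q\ge b>0$. For $0\le\psi\le\pi/2$, clearly $Q>0$. For $\psi>\pi/2$ we have $\cos\psi>-\sin\chi\ge-b$ and $\sin\psi>0$, so again $Q>0$. ∎

For weak driving and $0<\chi<\pi$, $b$ is large. Then $|Z|\approx\pi p\mu/(2\sin\chi)$ is small, and $\phi$ runs from $-\pi+\chi$ to $\chi$. For narrow domains $\chi\to0$, which gives the anomalous range found in Ref. [6].

The mechanism is simple. A higher voltage widens the domain and brings its leading edge to the collector earlier. Stable locking therefore places the current pulse on the rising flank of the voltage. The pulse moves from the voltage minimum to the maximum as the frequency increases. No voltage dependence of the transit velocity is needed.

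The anomalous range is not universal. For $p=1$ and $\lambda=1/3$, the weak-drive phase runs from $-\pi/2$ to $\pi/2$, as in an ordinary series resonance. For $p=2$ and $w_*=1/3$, the SL is locked although $Y=i\omega$ exactly. Locking therefore need not produce a resonant dip in $|Z|$.

For narrow domains, $\lambda\to0$ at fixed $m=U_{\rm ac}/U_{\rm dc}<1$, Eq. (14) becomes

$$
Z^{-1}=2\pi i\nu_1C\Big[1+\frac{1+m\sin\theta}{\pi pm}\,e^{-i\theta}\Big], \tag{15}
$$

where $\nu_1$ is the driving frequency. At the two edges, $\phi=-\pi/2\mp\arctan[(1\mp m)/\pi pm]$. The sweep therefore shrinks with both amplitude and harmonic number. The lower half of the interval has gain. The slope of the phase has the sign of

$$
(1+m\sin\theta)^2+\pi pm\cos\theta\,(1+2m\sin\theta).
$$

For $m\le1/2$ this is positive. For $m>1/2$ it is negative somewhere once $p$ is large. Thus **for narrow domains, the phase is monotonic in all harmonic locking intervals if and only if $U_{\rm ac}\le U_{\rm dc}/2$.** For $p=1$, monotonicity fails, for example, at $m=0.7$ and $\sin\theta=-0.9$.

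The edges of an interval are resolved by letting $\mu\to0$ at fixed $\Delta=(\Omega-2\pi p)/K$. For smooth periodic $g$, invariance gives $\langle g'(\theta)(\Delta-\sin\theta)\rangle=O(K)$. For $|\Delta|>1$ the limiting density is therefore proportional to $1/|\Delta-\sin\theta|$. Together with the locked solution, this yields

$$
\pi p\mu Y\to(1-e^{-i\omega})\times\begin{cases}\sqrt{1-\Delta^2}-i\Delta,&|\Delta|<1,\\ -i\,\operatorname{sgn}\Delta\,\big(|\Delta|-\sqrt{\Delta^2-1}\big),&|\Delta|>1.\end{cases}
$$

For $e^{i\omega}\ne1$, the minimum of $|Z|$ has a flat bottom and square-root edges. To this order, the whole phase sweep occurs inside the interval.

The sample of Ref. [6] does not satisfy our hypotheses, since it has a smooth velocity curve, backward tunneling and only 120 wells. With its values $C=50$ fF, $\nu_1=2.1$ GHz and $m=0.1$, Eq. (15) gives $Z\approx-360i\ \Omega$ at the center of the 1/1 interval. The simulated value is about $-150i\ \Omega$. The phase agrees, but the amplitude agrees only in order of magnitude. The quenched mode found there with a series inductor is not covered by Theorem 1.

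In summary, for this class of long SLs the well-by-well dynamics reduces, for all times, to a circle map. This proves frequency locking and gives the impedance at finite amplitude, in closed form in every harmonic interval. The impedance minima, the anomalous phase and the large capacitance seen in simulations all follow. The same formulas show where the first two features fail and where the SL provides gain.

---

[1] L. Esaki and R. Tsu, IBM J. Res. Dev. **14**, 61 (1970).

[2] A. Wacker, Phys. Rep. **357**, 1 (2002).

[3] L. L. Bonilla and H. T. Grahn, Rep. Prog. Phys. **68**, 577 (2005).

[4] E. Mosekilde, R. Feldberg, C. Knudsen, and M. Hindsholm, Phys. Rev. B **41**, 2298 (1990).

[5] O. M. Bulashenko, M. J. García, and L. L. Bonilla, Phys. Rev. B **53**, 10008 (1996).

[6] A.-K. Jappsen, A. Amann, A. Wacker, E. Schöll, and E. Schomburg, J. Appl. Phys. **92**, 3137 (2002); cond-mat/0112471.

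[7] V. V. Makarov, V. A. Maksimenko, A. A. Koronovskii, Yu. M. Skvortsova, and A. E. Hramov, Pis'ma Zh. Tekh. Fiz. **41**, no. 24 (2015).

[8] R. Adler, Proc. IRE **34**, 351 (1946).

[9] L. L. Bonilla, I. R. Cantalapiedra, G. Gomila, and J. M. Rubí, Phys. Rev. E **56**, 1500 (1997).

[10] A. Amann, K. Peters, U. Parlitz, A. Wacker, and E. Schöll, Phys. Rev. Lett. **91**, 066601 (2003).

[11] L. L. Bonilla, J. Galán, J. A. Cuesta, F. C. Martínez, and J. M. Molera, Phys. Rev. B **50**, 8644 (1994).

[12] A. Amann, J. Schlesner, A. Wacker, and E. Schöll, Phys. Rev. B **65**, 193313 (2002).

[13] A. Carpio, L. L. Bonilla, A. Wacker, and E. Schöll, Phys. Rev. E **61**, 4866 (2000).

[14] J. Mallet-Paret, J. Dyn. Differ. Equ. **11**, 49 (1999).

[15] L. L. Bonilla, M. Kindelan, M. Moscoso, and S. Venakides, SIAM J. Appl. Math. **57**, 1588 (1997).

[16] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

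[17] X. Chen, Adv. Differ. Equ. **2**, 125 (1997).

[18] V. I. Arnold, Izv. Akad. Nauk SSSR Ser. Mat. **25**, 21 (1961).

[19] L. Glass and M. C. Mackey, J. Math. Biol. **7**, 339 (1979).

[20] See the drift-diffusion study in Int. J. Electron., doi:10.1080/002072100404569.

[21] G. S. Hobson, *The Gunn Effect* (Clarendon, Oxford, 1974).
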